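\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\PG}{\textup{PG}}
\newcommand{\tr}{\textup{Tr}}
\newcommand{\sgn}{\textup{sgn}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[$m$-ovoids of $Q(4,q)$]{A short proof for a family of $m$-ovoids of parabolic quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feng, Momihara and Xiang that a certain explicit point set is a $\frac{q-1}{2}$-ovoid of the parabolic quadric $Q(4,q)$, $q\equiv 3\pmod 4$. The set turns out to be obtained by halving a sum of $q-1$ elliptic quadrics. The argument is the same for all odd $q>5$, so it also proves the theorem of Feng and Tao for $q\equiv 1\pmod 4$. In addition, we supply the omitted proof for the $\frac{q+1}{2}$-ovoids of Feng, Momihara and Xiang.
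\end{abstract}

\maketitle

\section{Introduction}
Our subject is the generalized quadrangle $Q(4,q)$, formed by the points and lines lying on a non-singular quadric of $\PG(4,q)$. An {\it $m$-ovoid} of $Q(4,q)$ is a set of points containing exactly $m$ points of each line, and an {\it ovoid} is the case $m=1$. The notion is due to Thas \cite{thas}. Bamberg, Law and Penttila \cite{blp} developed its theory together with that of tight sets, and listed examples found by computer for small $q$. For odd $q$, few values of $m$ are known to occur. Elliptic hyperplane sections give $m=1$, and the hemisystems of Cossidente and Penttila \cite{cp} give $m=\frac{q+1}{2}$.

The first infinite family with $m=\frac{q-1}{2}$ was found by Feng, Momihara and Xiang \cite{fmx}, for $q\equiv 3\pmod 4$. Feng and Tao \cite{ft} later treated $q\equiv 1\pmod 4$, $q>5$. The two proofs, which are the only ones we know of, follow the same plan. The set is defined as a union of five pieces invariant under a prescribed group, and the group is used to reduce to four types of lines. A line is then intersected with each piece in turn. This requires a quadratic character sum, an analysis of discriminants, and separate sign computations for two of the pieces.

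In this paper we prove both theorems, for the same point sets, without computing those intersection numbers. We take $q-1$ elliptic quadrics that cover no point more than twice. Counted with multiplicity, they meet every line in $q-1$ points. We keep all the points covered twice and half of the points covered once. The half is selected by a sign, and a one-line identity shows that the two signs are equally frequent on a line. No group is needed for this. Orbits appear only afterwards, when we check that our sets include those of \cite{fmx} and \cite{ft}.

Several ingredients come from earlier work. The model of $Q(4,q)$ is that of \cite{fmx}. One of our $q-1$ hyperplanes is the hyperplane $R^\perp$ which guided the choice of orbits in \cite{fmx}, although it plays no part in the proof there. Both \cite{fmx} and \cite{ft} separate two points of a line by showing that a product of two signs is $-1$. A sum of ovoids is a weighted ovoid in the sense of Bamberg, Devillers and Schillewaert \cite{bds}. Finally, our selection rule resembles that of Bruen and Drudge \cite{bd}, who form a Cameron--Liebler line class from all the secants and half of the tangents of an elliptic quadric.

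\section{The $\frac{q-1}{2}$-ovoids of $Q(4,q)$}

\subsection{The model of $Q(4,q)$ and $q-1$ elliptic quadrics}
Let $q$ be an odd prime power. Write $\square_q$ for the set of nonzero squares of $\F_q$, and put $U=\{w\in\F_{q^2}\mid w^{q+1}=1\}$. The quadratic characters of $\F_q^*$ and $U$ are
\[
\eta(x)=x^{\frac{q-1}{2}}\quad\text{and}\quad \psi(w)=w^{\frac{q+1}{2}}.
\]
We take $Q(4,q)$ to be the quadric of the form
\[
f(x_1,x_2,y,z)=x_1x_2+y^{q+1}-z^2
\]
on $\F_q\times\F_q\times\F_{q^2}\times\F_q$, and we denote a point by any vector spanning it.

The orthogonal sum of a hyperbolic plane and the anisotropic form $y^{q+1}$ defines an elliptic quadric, which contains no line. So a hyperplane on which $f$ has this shape meets every line of $Q(4,q)$ in exactly one point. The hyperplane $z=0$ is an example.

As in \cite{fmx}, fix $a,d\in\F_q^*$ with
\[
1+a^2\in\square_q,\qquad d^2=1+a^{-2}.
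\]
Such elements exist whenever $q>5$: take $a=(s-s^{-1})/2$ with $s\in\F_q^*$ and $s^4\ne1$. For $t\in\F_q^*$, let $\pi_t$ be the hyperplane
\begin{equation}\label{pit}
ax_1t^2+2zt-ax_2=0.
\end{equation}

\begin{lemma}\label{elliptic}
Each $\pi_t$ meets every line of $Q(4,q)$ in exactly one point.
\end{lemma}
\begin{proof}
Put $X=tx_1$ and $Y=x_2/t$. On $\pi_t$ we have $z=\frac a2(Y-X)$, so $f$ is the sum of $y^{q+1}$ and $XY-\frac{a^2}{4}(X-Y)^2$. The latter form has discriminant $1+a^2\in\square_q$, and is therefore hyperbolic.
\end{proof}

\subsection{The set $\cM$}
The number of hyperplanes $\pi_t$ through a point $(x_1,x_2,y,z)$ of $Q(4,q)$ is the number of roots $t\in\F_q^*$ of \eqref{pit}. It is at most two, since $x_1=x_2=z=0$ would force $y=0$. It equals two precisely on the set
\[
N=\{(x_1,x_2,y,z)\in Q(4,q)\mid x_1x_2\neq0,\ z^2+a^2x_1x_2\in\square_q\}.
\]
It equals one precisely when $z\ne0$ and either exactly one of $x_1,x_2$ is zero or $z^2+a^2x_1x_2=0$. Scaling to $z=1$, we see that these two possibilities give the disjoint sets $D_1$ and $D_d$, where for $c\in\{1,d\}$
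\[
D_c=\{(x_1,x_2,cw,1)\mid x_1x_2=1-c^2,\ (x_1,x_2)\neq(0,0),\ w\in U\}.
\]
Hence, by Lemma~\ref{elliptic}, every line $\ell$ of $Q(4,q)$ satisfies
\begin{equation}\label{count}
2|\ell\cap N|+|\ell\cap D_1|+|\ell\cap D_d|=q-1.
\end{equation}

Define the {\it sign} of a point $P=(x_1,x_2,cw,1)\in D_c$ by
\[
\sgn(P)=\begin{cases}
\eta(x_1)\psi(w),&\text{if }x_1\neq0,\\
\eta(-x_2)\psi(w),&\text{if }x_2\neq0.
\end{cases}
\]
When both rules apply they agree, because then $-x_1x_2=a^{-2}\in\square_q$. The sign splits $D_c$ into two parts, which we call its {\it halves}. Choose either half $D_1'$ of $D_1$ and either half $D_d'$ of $D_d$, and put
\begin{equation}\label{M}
\cM=N\cup D_1'\cup D_d'.
\end{equation}

\begin{thm}\label{main}
The set $\cM$ in \eqref{M} is a $\frac{q-1}{2}$-ovoid of $Q(4,q)$.
\end{thm}

\begin{proof}
Let $\ell$ be a line of $Q(4,q)$. By \eqref{count}, it is enough to show that the two signs occur equally often on $\ell\cap D_c$, for each $c\in\{1,d\}$. Let $(v_1,v_2,v,0)$ be the unique point of $\ell$ with $z=0$, so that $v_1v_2=-v^{q+1}$. The other points of $\ell$, scaled to $z=1$, form an affine line with this direction.

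\smallskip
(1) Suppose that $v=0$. Along the affine line, one of $x_1,x_2$ runs through $\F_q$, while the other one and $y$ are constant. Since $x_1x_2=1-y^{q+1}$ is constant too, the affine line is $\{(\lambda,0,w,1)\mid\lambda\in\F_q\}$ or $\{(0,-\lambda,w,1)\mid\lambda\in\F_q\}$ for some $w\in U$. It misses $D_d$. Its points in $D_1$ are those with $\lambda\ne0$, and their sign $\eta(\lambda)\psi(w)$ takes both values equally often.

\smallskip
(2) Suppose that $v\neq0$, so that $v_1v_2\ne0$. Each of $x_1,x_2$ vanishes at exactly one point of the affine line. Thus $|\ell\cap D_1|$ is $0$ if these two points coincide, and $2$ otherwise. By \eqref{count}, $|\ell\cap D_d|$ is then even. It is at most $2$, since $x_1x_2$ is a polynomial of degree two along the affine line. So it remains to show that two distinct points
\[
P=(x_1,x_2,cw,1),\qquad P'=(x_1',x_2',cw',1)
\]
of $\ell\cap D_c$ have opposite signs. As $x_1\neq x_1'$, we may assume that $x_1\ne0$. Rescale the direction so that $(v_1,v_2,v,0)=P-P'$. From $x_1x_2=x_1'x_2'$ and $w,w'\in U$ we get
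\[
x_1v_2=-x_2'v_1,\qquad v^q=c\Big(\frac1w-\frac1{w'}\Big)=-\frac{v}{ww'}.
\]
In particular $x_2'\neq0$, and
\begin{align*}
\sgn(P)\,\sgn(P')&=\eta(-x_1x_2')\,\psi(ww')=\eta(v_1v_2)\,\psi(-v^{q-1})\\
&=(-v^{q+1})^{\frac{q-1}{2}}(-v^{q-1})^{\frac{q+1}{2}}=(-1)^q\,v^{q^2-1}=-1.\qedhere
\end{align*}
\end{proof}

\subsection{The group $A$ and the original description of $\cM$}
We now check that Theorem~\ref{main} contains the main theorem of \cite{fmx}. Let $q\equiv3\pmod4$. In that paper, $A$ is the group generated by
\begin{align*}
T_{\beta,w}&:(x_1,x_2,y,z)\mapsto(\beta x_1,\beta^{-1}x_2,wy,\psi(w)z)\qquad(\beta\in\square_q,\ w\in U),\\
\sigma&:(x_1,x_2,y,z)\mapsto(x_1,x_2,-y^q,z),\\
\tau&:(x_1,x_2,y,z)\mapsto(x_2,x_1,y,-z),
\end{align*}
and $O(P)$ is the $A$-orbit of $P$. The theorem there states that
\begin{equation}\label{FMX}
S\cup O(1,1,0,1)\cup O(1,1,\mu,0)\cup O(1,0,1,1)\cup O(-1,1,ad,a)
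\end{equation}
is a $\frac{q-1}{2}$-ovoid. Here $\mu^{q+1}=-1$, and $S$ is, in our notation, the set of points of $N$ with $yz\neq0$.

\begin{lemma}\label{orbits}
The first three sets in \eqref{FMX} have union $N$, the fourth is a half of $D_1$, and the fifth is a half of $D_d$. Thus \eqref{FMX} is of the form \eqref{M}.
\end{lemma}
\begin{proof}
Here $\eta(-1)=-1$ and $\psi(-1)=1$. Multiplying by the scalar $\psi(w)$ shows that the collineations $T_{\beta,w}$ are exactly the maps
\begin{equation}\label{torus}
(x_1,x_2,y,z)\mapsto(\lambda x_1,\lambda^{-1}x_2,uy,z)
\end{equation}
with $\lambda\in\F_q^*$, $u\in U$ and $\eta(\lambda)=\psi(u)$. These preserve each half of $D_c$. So do $\sigma$ and $\tau$, which send $(x_1,x_2,cw,1)$ to $(x_1,x_2,-cw^{-1},1)$ and $(-x_2,-x_1,-cw,1)$. All the generators also preserve $N$ and each of the conditions $y=0$ and $z=0$.

Only transitivity remains. A point of $D_c$ with $x_1\ne0$ is determined by the pair $(x_1,w)$, which \eqref{torus} multiplies by $(\lambda,u)$. So any two such points of equal sign lie in one orbit. Since $\tau$ moves the points of $D_c$ with $x_1=0$ to points with $x_1\neq0$, each half is an orbit. Note that $(1,0,1,1)\in D_1$ and $(-1,1,ad,a)\in D_d$. The points of $N$ with $y=0$ are the points $(\lambda,\lambda^{-1},0,1)$, and they form $O(1,1,0,1)$. A point of $N$ with $z=0$ has $x_1x_2\in\square_q$, so it can be written as $(\lambda,\lambda^{-1},u\mu,0)$ with $u\in U$. As $\eta(-1)\psi(-1)=-1$, we can arrange $\eta(\lambda)=\psi(u)$ by negating this vector if necessary. These points therefore form $O(1,1,\mu,0)$.
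\end{proof}

\begin{remark}
Theorem~\ref{main} also contains the theorem of Feng and Tao \cite{ft}. There $q\equiv1\pmod4$, the form is $XY+\alpha^{q+1}+z^2$, and the set depends on an element $b\in\F_q^*$ with $b^2-1\in\square_q$. Choose $a$ with $a^2=-b^{-2}$, and substitute $(X,Y,\alpha)=(x_1,-x_2,\mu y)$, where $\mu^{q+1}=-1$. Their form becomes $-f$. Their group is generated by the maps \eqref{torus} with $\eta(\lambda)=\psi(u)$ and by the involution
\[
(x_1,x_2,y,z)\mapsto(-x_2,-x_1,\mu^{q-1}y^q,z),
\]
which preserves signs because $\psi(\mu^{q-1})=\eta(-1)=1$. Their set becomes the union of $S$ and four orbits, with representatives in $N\cap\{y=0\}$, $N\cap\{z=0\}$, $D_1$ and $D_d$. The second paragraph of the last proof, with this involution in place of $\tau$, shows that the set is of the form \eqref{M}.
\end{remark}

\section{The $\frac{q+1}{2}$-ovoids of $Q(4,q)$}
A second theorem is stated in \cite[Section 3]{fmx} with its proof omitted. We prove it here for completeness; nothing in Section 2 depends on it.

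Let $q\equiv1\pmod4$, let $\gamma$ be a primitive element of $\F_{q^2}$, and put $\delta=\gamma^{\frac{q+1}{2}}$. The kernel of the trace $\tr:\F_{q^2}\to\F_q$ is $\delta\F_q$. The elements of $\delta\F_q^*$ are nonsquares of $\F_{q^2}$, while those of $\F_q^*$ are squares. On $\F_q\times\F_{q^2}\times\F_{q^2}$ put
\[
F(x,y,z)=\tfrac12x^2+yz,
\]
and let $Q(4,q)$ now be the quadric of $\tr(F)=x^2+\tr(yz)$, that is, the set of points with $F\in\delta\F_q$. Let $Z$ be the set of points with $F=0$. At such a point $y$ and $z$ are not both zero, and $yz\in\F_q$. So the nonzero ones among $y,z$ lie in a single square class of $\F_{q^2}^*$, which does not depend on the spanning vector. Let $Z^+$ consist of the points of $Z$ for which they are squares, and put
\[
\cM'=\{P\mid F(P)\in\delta\square_q\}\cup Z^+.
\]

The set in \cite{fmx} is the union of $\{(1,y,z)\mid \frac12+yz\in\delta\square_q\}$ and the orbits of $(0,1,\delta)$, $(1,1,-\frac12)$ and $(0,0,1)$. The group is generated by the maps sending $(x,y,z)$ to $(x,z,y)$, to $(x,y^q,z^q)$, and to $(x,uy,u^{-1}z)$ for $u$ a square of $\F_{q^2}^*$. This union equals $\cM'$. Indeed, the generators preserve $Z^+$ and multiply $F$ by $\pm1$ on the quadric, so they preserve $\cM'$. Conversely, after scaling and possibly exchanging $y$ and $z$, a point of $\cM'$ outside the first set is $(0,u,\delta/u)$, $(1,u,-\frac1{2u})$ or $(0,0,u)$ with $u$ a square.

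\begin{thm}
The set $\cM'$ is a $\frac{q+1}{2}$-ovoid of $Q(4,q)$.
\end{thm}
\begin{proof}
On a line $\ell$ of $Q(4,q)$, the function $F/\delta$ is a binary quadratic form over $\F_q$. If $\ell$ misses $Z$, this form is equivalent to the norm of $\F_{q^2}$, so its value lies in $\square_q$ at exactly $\frac{q+1}{2}$ points.

Now let $P=(x,y,z)\in\ell\cap Z$, where by symmetry $y\ne0$. Let $P'=(x',y',z')$ be another point of $\ell$, and put $b=xx'+yz'+y'z$. Then $F(rP+sP')=brs+F(P')s^2$ for $r,s\in\F_q$, so $b$ and $F(P')$ lie in $\delta\F_q$. Expanding and using $2yz=-x^2$ gives
\begin{equation}\label{id}
2y^2F(P')-2yy'b=(xy'-x'y)^2.
\end{equation}

If $b=0$, then \eqref{id} makes $F(P')$ a square in $\F_{q^2}$. Hence $F(P')=0$ and $xy'=x'y$, which together with $b=0$ gives $P'=(y'/y)P$. So $\ell=\F_{q^2}P$ lies in $Z$, and half of its $q+1$ points are in $Z^+$.

If $b\neq0$, then $\ell$ has exactly one further point in $Z$, and we take it as $P'$. Now $F=brs$ with $b\in\delta\F_q^*$, so $F\in\delta\square_q$ at exactly $\frac{q-1}{2}$ points of $\ell$. If $y'\ne0$, then $yy'$ is a nonsquare by \eqref{id}. If $y'=0$, then $x'=0$ and $yz'=b$ is a nonsquare. In both cases exactly one of $P,P'$ lies in $Z^+$.
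\end{proof}

\section{Remarks and Open Problems}
Theorem~\ref{main} gives $\frac{q-1}{2}$-ovoids of $Q(4,q)$ for every odd $q>5$. The residue of $q$ modulo $4$ does not matter because the proof uses $\eta(-1)$ and $\psi(-1)$ only through their product, which is always $-1$. For $q=3$ there is no admissible $a$, here or in \cite{fmx}, but the elliptic quadric in $z=0$ is then a $\frac{q-1}{2}$-ovoid. This completes the existence statement for all $q\equiv3\pmod4$. For $q=5$ there is again no admissible $a$; an example found by computer is given in \cite{blp}.

Two questions remain. We have not determined when different choices of $a$ and of the halves in \eqref{M} give equivalent sets. Also, the hyperplanes \eqref{pit} depend quadratically on $t$, and it is natural to ask whether a family of elliptic hyperplanes of higher degree can be divided in a similar way to give new values of $m$.

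\end{document}
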